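# The Bondarenko–Heap theorem by the pigeonhole principle: excluding Siegel zeros without a zero estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko and Heap proved that the Riemann Hypothesis and a sequence of Siegel zeros of sufficiently high quality imply normalised gaps smaller than 0.4733 between zeros of the zeta function. The shortest route to their theorem now goes through the stronger theorem, due to OpenAI, that the quality of Siegel zeros is bounded. We prove that stronger theorem from scratch, with no zero estimate, no determinant and no auxiliary prime. The pigeonhole principle produces one nonzero integer, and we compare its size with its prime factors.

## 1. Introduction

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the nontrivial zeros of $\zeta(s)$ in the upper half-plane, and put
$$\mu=\liminf_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{2\pi/\log\gamma_n}.$$
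Let $\chi$ be a primitive quadratic character modulo $q$. Following [2], a *Siegel zero of quality* $\mathcal E\ge 3$ is a real zero
$$\beta=1-\frac1{\mathcal E\log q}$$
of $L(s,\chi)$. An *exceptional sequence* is an infinite family $(\beta_j,\chi_j,q_j,\mathcal E_j)$ of such zeros with $q_j\to\infty$.

**Theorem 1** (Bondarenko–Heap [2]). *Assume the Riemann Hypothesis (RH), and that there is an exceptional sequence with $\inf_j\mathcal E_j$ sufficiently large. Then $\mu<0.4733$.*

### Known proofs

The proof in [2] runs the Montgomery–Odlyzko method with a Dirichlet polynomial of length $T^{17/14-\varepsilon}$. It needs character sum estimates in three ranges, the Chen–Gupta–Li zero-density theorem and a computer calculation. The best bound known on RH alone is $\mu\le 1/2$ [3, 5], which does not imply Theorem 1.

In October 2026, OpenAI [10] proved the following. Banks [1] gives an exposition.

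**Theorem 2.** *There is an absolute constant $\mathcal E_0$ such that every Siegel zero has quality less than $\mathcal E_0$.*

Theorem 2 implies Theorem 1 in full, because it shows that the hypothesis of Theorem 1 is never met. Its proofs are much simpler than the argument of [2], so they are the right standard of comparison.

These proofs bound the number of inert primes of $\mathbb Q(\sqrt d)$ by means of the congruence $\alpha^p\equiv\bar\alpha\pmod p$. Each of the following versions rests on a *zero estimate*, that is, a theorem that no nonzero polynomial of small degree satisfies a given set of vanishing conditions.

- OpenAI [10] uses an interpolation lemma and a determinant over a biquadratic field.
- Kerr [9] replaces the determinant by a pigeonhole construction of a polynomial, and then applies a zero estimate of Masser.
- The simplest self-contained version I know is Granville's [6, §4]. It follows Green [7], van Dijk [11] and Pollack, who drew on work of Banks, Barreto and Kerr. One chooses an auxiliary inert prime $\ell$ and proves that an interpolation matrix has full rank by counting multiple zeros over $\mathbb F_{\ell^2}$. One then selects a nonzero minor, performs row operations for each prime, and sums the resulting exponents over a triangle of monomials.
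- Guo [8] uses the same auxiliary-prime argument, with coefficient counting in place of the determinant.

For [7], [10], [11] and the work of Barreto and Pollack, I rely on the accounts in [6], [8] and [9].

### What is new

The statements of Theorems 1 and 2 are not new. The contribution is a complete proof of both in which the zero estimate is removed, along with the matrix, the auxiliary prime and the summation over monomials.

Give the monomial $x^iy^j$ the weight $i+Hj$. For an inert prime $p>H$, earlier proofs lower the weight by trading $x^p$ for $y$, and so gain a factor $p^{\lfloor i/p\rfloor}$. This is of no use when $i$ is small compared with $j$. The zero estimate is what guarantees that enough monomials with large $i$ take part.

The new observation is that the inert primes $p<H$, which are discarded in [6] and [9], lower the weight by the opposite trade, of $y$ for $x^p$. Each of them gains a factor $p^j$. There is then a gain for every monomial of large weight. So it suffices to find one such monomial that gives a nonzero value, and it does not matter which.

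The other ideas are borrowed. The use of the Frobenius congruence is OpenAI's. Taking $x$-derivatives at the points $(\alpha,\bar\alpha)$, and the divisibility (3) below, come from [7] and [6]. Constructing an auxiliary function by pigeonhole and examining its first nonvanishing derivative is the classical scheme of Siegel and Gelfond. The analytic step in §3 is standard and appears as [9, Lemma 1].

The papers [6] and [8] obtain much better numerical constants than ours, but these play no role in Theorem 1. We quote only the three textbook facts listed in §3.

## 2. Not almost all primes are inert

Let $d$ be an integer that is not a square. Call an odd prime $p$ *inert* if $\left(\frac dp\right)=-1$.

**Proposition 3.** *Let $H\ge\max(|d|,20)$ be an integer, and put*
$$U=\sum_{\substack{p<H\\ p\ \mathrm{inert}}}\log p,\qquad V=\sum_{\substack{H<p\le H^6\\ p\ \mathrm{inert}}}\frac{\log p}{p}.$$
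*Then*
$$U\le 29\log H\qquad\text{or}\qquad V\le 4\log H+\tfrac12\log|d|+5 .$$

If almost all primes were inert, then $U$ would be far larger than $\log H$, and $V$ would be close to $5\log H$.

*Proof.* Put $J=H^6$ and $B=4H^4\sqrt{|d|}$, so that $B\le H^5$. For $\alpha=u+v\sqrt d$ write $\bar\alpha=u-v\sqrt d$. The set
$$S=\{u+v\sqrt d:\ u,v\in\mathbb Z,\ 1\le u\le H^4,\ 1\le |v|\le H^4\}$$
consists of $H^8$ pairs $\{\alpha,\bar\alpha\}$, and its elements have absolute value at most $B/2$.

Given integers $c_{\alpha,r}=c_{\bar\alpha,r}$ with $|c_{\alpha,r}|\le J^J$, define a linear functional on $\mathbb C[x,y]$ by
$$\Phi(F)=\sum_{\alpha\in S}\ \sum_{0\le r<J}c_{\alpha,r}\,(\partial_x^rF)(\alpha,\bar\alpha).$$
If $F$ has rational coefficients, the terms for $\alpha$ and $\bar\alpha$ are conjugate in $\mathbb Q(\sqrt d)$. In particular, the *moments* $\Phi(x^iy^j)$ are rational integers.

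The sum has $2H^8J\le J^J$ terms. Also $\partial_x^rx^i=r!\binom ir x^{i-r}$, where $r!\binom ir\le J^J2^i$. Hence
$$|\Phi(x^iy^j)|\le J^{3J}B^{i+j}\qquad\text{for all }i,j\ge0. \tag{1}$$
Give $x^iy^j$ the *weight* $i+Hj$.

**Step 1: make the moments of small weight vanish.** At most $HJ^2$ monomials have weight less than $HJ$. By (1), each of their moments is an integer of absolute value at most $H^{18J+5HJ}$. Since $H\ge20$, there are fewer than $H^{6HJ}=J^{HJ}$ such integers. So the list of these moments has fewer than $J^{H^2J^3}$ possible values.

There are $H^8J=H^2J^2$ free coefficients $c_{\alpha,r}$, and hence $J^{H^2J^3}$ ways to choose them from $\{1,\dots,J^J\}$. Two choices give the same list. Subtracting them gives coefficients, not all zero and of absolute value at most $J^J$, for which every moment of weight less than $HJ$ vanishes. Fix these coefficients.

**Step 2: take the first moment that does not vanish.** The functional $\Phi$ is not zero. Indeed, choose $c_{\alpha,r}\ne0$ with $r$ as large as possible. Then
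$$\Phi\Big((x-\alpha)^r\prod_{\alpha'\in S\setminus\{\alpha\}}(x-\alpha')^J\Big)=c_{\alpha,r}\,r!\prod_{\alpha'\in S\setminus\{\alpha\}}(\alpha-\alpha')^J\ne0 .$$
We may therefore fix a monomial $x^iy^j$ of least weight such that
$$m:=\Phi(x^iy^j)\neq0 .$$
By Step 1 its weight is at least $HJ$, that is,
$$J\le j+i/H. \tag{2}$$

**Step 3: find divisors of $m$.** Let $p$ be inert. By Fermat's little theorem and Euler's criterion,
$$(u+v\sqrt d)^p\equiv u+v\,d^{(p-1)/2}\sqrt d\equiv u-v\sqrt d\pmod{p\,\mathbb Z[\sqrt d]}.$$
So the polynomial $g=(x^p-y)/p$ takes values in $\mathbb Z[\sqrt d]$ at all the points $(\alpha,\bar\alpha)$. Since $\partial_xg=x^{p-1}$, the ring $\mathbb Z[x,y,g]$ is closed under $\partial_x$. Pairing conjugate terms, we see that $\Phi$ maps this ring into $\mathbb Z$. Thus
$$p^k\ \text{ divides }\ \Phi\big(x^ay^b(x^p-y)^k\big)\qquad\text{for all }a,b,k\ge0. \tag{3}$$
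We apply (3) in two ways. Recall that $\Phi$ vanishes on every monomial of smaller weight than $x^iy^j$.

- If $p>H$, then $y$ has smaller weight than $x^p$. With $k=\lfloor i/p\rfloor$,
$$x^{i-pk}y^j(x^p-y)^k=x^iy^j+(\text{terms of smaller weight}).$$
Hence $p^{\lfloor i/p\rfloor}$ divides $m$.

- If $p<H$, then $x^p$ has smaller weight than $y$, and
$$x^i(y-x^p)^j=x^iy^j+(\text{terms of smaller weight}).$$
Hence $p^j$ divides $m$.

**Step 4: compare.** We have $\lfloor i/p\rfloor> i/p-1$ and $\sum_{p\le J}\log p\le J\log J$. Since $m$ is a nonzero integer, Step 3 and (1) give
$$iV+jU-J\log J\ \le\ \log|m|\ \le\ 3J\log J+(i+j)\log B .$$
By (2), $4J\log J\le24(j+i/H)\log H$. Therefore
$$i\Big(V-\log B-\frac{24\log H}{H}\Big)+j\Big(U-\log B-24\log H\Big)\le0 .$$
The integers $i,j$ are nonnegative, and by (2) they are not both zero. So at least one of the two brackets is at most $0$.

If it is the second, then $U\le29\log H$, because $B\le H^5$. If it is the first, then $V\le4\log H+\frac12\log|d|+5$, because $\log4+24(\log H)/H<5$ for $H\ge20$. ∎

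## 3. Proofs of the theorems

Let $\chi$ be a primitive quadratic character modulo $q$, so that $q\ge3$. We use three facts from Davenport [4]. All implied constants are absolute.

**(a)** There is a nonsquare integer $d$ with $|d|=q$ such that $\chi(p)=\left(\frac dp\right)$ for every odd prime $p$ [4, Ch. 5].

**(b)** For $X\ge1$ we have Mertens' estimate $\sum_{p\le X}(\log p)/p=\log X+O(1)$ [4, Ch. 7].

**(c)** For real $s$ with $1<s\le2$,
$$-\frac{\zeta'}{\zeta}(s)\le\frac1{s-1}+O(1),\qquad -\frac{L'}{L}(s,\chi)\le-\sum_\rho\operatorname{Re}\frac1{s-\rho}+O(\log q),$$
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$ [4, Chs. 13–14]. Every term $\operatorname{Re}\frac1{s-\rho}$ is positive.

*Proof of Theorem 2.* Let $A\ge6$ be an integer, to be fixed below, and suppose that $L(s,\chi)$ has a Siegel zero $\beta$ of quality $\mathcal E\ge A^2$. Put
$$H=q^{2A},\qquad s=1+\frac1{\log H}.$$
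Then
$$\frac1{s-1}-\frac1{s-\beta}\le\frac{1-\beta}{(s-1)^2}=\frac{4A^2\log q}{\mathcal E}\le4\log q .$$
Add the two inequalities in (c), keeping only the zero $\rho=\beta$. This gives
$$\sum_{n\ge1}\frac{(1+\chi(n))\Lambda(n)}{n^s}\ll\log q .$$
All terms on the left are nonnegative, and $p^{-s}\ge e^{-6}/p$ for $p\le H^6$. So the primes $p\le H^6$ that are not inert, including $p=2$, contribute $O(\log q)$ to $\sum(\log p)/p$. By (b), there is an absolute constant $C>0$, independent of $A$, such that
$$\sum_{\substack{Y<p\le Z\\ p\ \mathrm{inert}}}\frac{\log p}{p}\ \ge\ \log\frac ZY-C\log q\qquad(1\le Y\le Z\le H^6). \tag{4}$$

Now fix $A=\lceil C\rceil+6$, and let $U,V$ be as in Proposition 3, with $d$ given by (a). Taking $Y=H$ and $Z=H^6$ in (4), we get
$$V\ \ge\ 4\log H+(2A-C)\log q\ \ge\ 4\log H+12\log q\ >\ 4\log H+\tfrac12\log q+5 .$$
Taking $Y=q^A$ and $Z=H$, and noting that $H$ is not prime, we get
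$$U\ \ge\ q^A\sum_{\substack{q^A<p\le H\\ p\ \mathrm{inert}}}\frac{\log p}p\ \ge\ 3^A(A-C)\log q\ >\ 58A\log q\ =\ 29\log H .$$
These two inequalities contradict Proposition 3. Hence every Siegel zero has quality less than $\mathcal E_0:=A^2$. ∎

*Proof of Theorem 1.* Take "sufficiently large" to mean $\inf_j\mathcal E_j\ge\mathcal E_0$. By Theorem 2 no such exceptional sequence exists, so the implication asserted in Theorem 1 holds. ∎

The argument does not use RH, and $\mathcal E_0$ is effectively computable. Like any proof through Theorem 2, it establishes Theorem 1 by refuting its hypothesis, and so it gives no bound for $\mu$ on RH alone.

## References

[1] W. D. Banks, *On the OpenAI proof that Landau–Siegel zeros do not exist*, arXiv:2610.15483.

[2] A. Bondarenko and W. Heap, *Siegel zeros and small gaps between zeros of the Riemann zeta function*, arXiv:2608.07399.

[3] A. Bondarenko and W. Heap, *Half-sized gaps between zeros of the Riemann zeta function*, arXiv:2610.26038.

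[4] H. Davenport, *Multiplicative Number Theory*, 2nd ed., Graduate Texts in Mathematics 74, Springer, 1980.

[5] B. Durkan and A. Pearce-Crump, *Small and large gaps between zeros of Dirichlet L-functions*, arXiv:2610.28527.

[6] A. Granville, *Consequences of "No Siegel zeros"*, arXiv:2611.40179.

[7] Green, *On Landau–Siegel zeros*, preprint, 2026, hexagon:2610.00311.

[8] V. Z. Guo, *An explicit elementary proof of no Landau–Siegel zeros*, arXiv:2610.30476.

[9] B. Kerr, *A simpler proof that there are no Landau–Siegel zeros*, arXiv:2610.21099.

[10] OpenAI, *Uniform exclusion of Landau–Siegel zeros*, preprint, 1 October 2026.

[11] van Dijk, *A Frobenius determinant proof of the non-existence of Landau–Siegel zeros*, preprint, 2026, hexagon:2610.00409.
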